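# Scaling limits of the braided adjoint action

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine all the $q\to1$ scaling limits of the braided adjoint action of a $q$-deformed linear space on itself. They are the special conformal transformations of those metric Jordan pairs whose structure tensor is the symmetric part of a classical $r$-matrix, or a limit of such tensors. Every semisimple Jordan pair occurs, and every Jordan pair occurs on an invariant subspace. We also construct a metric Jordan pair which occurs for no $R$-matrix and no choice of scale.

## 1 Introduction

The conformal algebra belongs to a large family. Any graded Lie algebra $\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1$ acts on the 'spacetime' $\mathfrak k_{-1}$, with $c\in\mathfrak k_1$ acting by the vector field $z\mapsto\frac12[z,[z,c]]$. These fields are the special conformal transformations of the Jordan pair $(\mathfrak k_1,\mathfrak k_{-1})$ [13]. Majid [1] showed that for the usual conformal algebra they are the $q\to1$ limit of

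$$c\triangleright f=\frac{\mathrm{ad}_c(f)}{q-q^{-1}},\qquad \mathrm{ad}_c(f)=fc-\cdot\,\Psi(f\otimes c),$$

where $\Psi$ is the braiding of $q$-Minkowski space. In this paper we find all the vector fields which arise in this way. We allow any $R$-matrix deforming the identity, and any positive power of $q-q^{-1}$ as the scale.

Much is known when the symmetry is reductive. Double-bosonisation [2] and quantum shuffles [4] build quantum groups from braided groups, a programme continued in [7]. Sinel'shchikov and Vaksman [5] quantised the Hermitian symmetric cases, and Zwicknagl [6] classified the simple modules with flat braided symmetric algebra. For general symmetry, the infinitesimal structures appear in [3], and Ševera and Valach [8] quantised them in categories with an associator. To our knowledge, it was not known which conformal geometries come from $R$-matrices.

We show first that every scaling limit is the special conformal action of a *metric* Jordan pair, meaning one with an invariant nondegenerate pairing. Theorem 3.2 says exactly which pairs occur. They include all semisimple ones, and an arbitrary Jordan pair is obtained by restriction (Section 4). One would then like to conclude that every metric Jordan pair occurs. Theorem 5.1 shows that this is false, whatever the scale. Theorem 3.2 rests on the quantisation and dequantisation theorems of [9, 10, 11]. Most of our work goes into Theorem 5.1.

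We put $q=e^{h/2}$, so that $q-q^{-1}=h+O(h^3)$. Throughout, $V$ is a finite-dimensional complex vector space, Jordan pairs are finite-dimensional, and $P$ is the flip. An *$R$-matrix* is a solution $\mathbf R\in\mathrm{End}(V\otimes V)[[h]]$ of the quantum Yang–Baxter equation with $\mathbf R\equiv1$ mod $h$. We write $\Psi=P\mathbf R$, and $\Psi_i$ for its action in positions $i,i+1$. The CYBE is

$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.$$

The *legs* of a 2-tensor are its contractions with linear functionals on either factor.

## 2 The limit for a general $R$-matrix

In this preliminary section we impose no further condition on $\mathbf R$. We work in the braided shuffle algebra $\mathrm{Sh}=\bigoplus_nV^{\otimes n}[[h]]$ of [4]. For $f\in V^{\otimes n}$ and $c\in V$, its product is

$$fc=\sum_{i=0}^n\Psi_{i+1}\cdots\Psi_n(f\otimes c),\qquad cf=\sum_{i=0}^n\Psi_i\cdots\Psi_1(c\otimes f).$$

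At $h=0$ it is commutative. The translations are then the derivations $\partial_p$, for $p\in V^*$, which contract the last tensor factor with $p$.

**Proposition 2.1** *Let $m\ge1$. The operators $\mathrm{ad}_c$ are all divisible by $h^m$ if and only if $\Psi^2=1+h^mt+O(h^{m+1})$ for some $t$. In this case*

$$t=t_{21},\qquad[t_{12},t_{13}+t_{23}]=0,\tag{1}$$

*and $\delta_c=h^{-m}\mathrm{ad}_c|_{h=0}$ is the derivation*

$$\delta_c(v_1\otimes\cdots\otimes v_n)=-\sum_{1\le j\le i\le n}t_{j,i+1}(v_1\otimes\cdots\otimes v_i\otimes c\otimes v_{i+1}\otimes\cdots\otimes v_n).\tag{2}$$

*Moreover $[\delta_c,\partial_p]$ is the natural action on tensors of the operator $D(c,p):x\mapsto(\mathrm{id}\otimes p)\,t(x\otimes c)$.*

**Proof** Since $\Psi(f\otimes c)=\Psi_1\cdots\Psi_n(f\otimes c)$, we have

$$\mathrm{ad}_c(f)=\sum_{i=1}^n(1-\Psi_i\cdots\Psi_1\Psi_1\cdots\Psi_i)\,\Psi_{i+1}\cdots\Psi_n(f\otimes c).$$

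The case $n=1$ shows that the condition on $\Psi^2$ is necessary. If it holds, induction on $i$ gives

$$\Psi_i\cdots\Psi_1\Psi_1\cdots\Psi_i=1+h^m\sum_{j\le i}t_{j,i+1}+O(h^{m+1}).$$

This proves divisibility and (2). We obtain (1) because $\Psi$ commutes with $\Psi^2$, and $\Psi_1^2$ commutes with $\Psi_2\Psi_1^2\Psi_2$.

If $\Psi(g\otimes c)=\sum c'\otimes g'$, then $\mathrm{ad}_c(fg)=f\,\mathrm{ad}_c(g)+\sum\mathrm{ad}_{c'}(f)g'$. Hence $\delta_c$ is a derivation. Finally, only the terms $i=n$ of (2) contribute to $[\delta_c,\partial_p]$, and they give $D(c,p)$. ∎

We call $(\delta_c)_{c\in V}$ the *scaling limit of order $m$*. The scale used in [1] is $m=1$.

## 3 Linear spacetimes and Jordan pairs

A *$q$-spacetime* for $\mathbf R$ is a graded braided group $B$, generated by the primitive elements $B_1=V[[h]]$ with braiding $\Psi$, such that each $B_n$ is free over $\mathbb C[[h]]$ and $B/hB=S(V)$. Thus $V$ is the space of coordinates and $V^*$ is the classical spacetime.

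**Lemma 3.1** *A $q$-spacetime exists if and only if $\ker(1+\Psi)$ has rank $\dim\Lambda^2V$. It is then the subalgebra of $\mathrm{Sh}$ generated by $V$, and $B_n$ is a direct summand of $V^{\otimes n}[[h]]$.*

**Proof** Consider the algebra map from the tensor algebra to $\mathrm{Sh}$ which is the identity on $V$. In degree $n$ it is the $(1,\dots,1)$ component of the iterated coproduct, so it factors through any $q$-spacetime. In degree two it is $1+\Psi$, whose kernel is a direct summand reducing into $\Lambda^2V$. This proves necessity.

Conversely, suppose the rank is as stated, and let $B$ have the quadratic relations $\ker(1+\Psi)$. Then $B/hB=S(V)$. The map $B_n\to V^{\otimes n}[[h]]$ reduces to symmetrisation, which is injective. A minimal generating set of $B_n$ therefore maps to part of a basis. So $B_n$ is free and embeds as a direct summand, and $B$ is the braided subgroup of $\mathrm{Sh}$ generated by $V$. The same argument embeds any $q$-spacetime. ∎

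In the notation of [1], these are the linear braided groups with $P\mathbf R'=\Psi(\Psi^2)^{-1/2}$. By the lemma, Proposition 2.1 computes their scaling limits.

Let $\mathcal J(V)$ be the variety of solutions of (1) with $t=tP$. For such $t$ put

$$\{c,p,x\}=D(c,p)x,\qquad\{p,c,p'\}=p'\circ D(c,p).$$

The equations $t=tP=Pt$ say that these products are symmetric in their outer arguments. The second equation of (1) is the Jordan identity

$$[D(c,p),D(x,p')]=D(\{c,p,x\},p')-D(x,\{p,c,p'\}).$$

So $\mathcal J(V)$ is the variety of metric Jordan pair structures on $(V,V^*)$. This is Faulkner's correspondence [12], and the condition $t=tP$ is the vanishing of the infinitesimal braiding of [3]. For $t\in\mathcal J(V)$, formula (2) on generators reads $\delta_c(x)=-\frac12\cdot t(x\otimes c)$, where the dot is the product of $S(V)$. Hence $\delta_c$ is the special conformal vector field

$$z\mapsto-\tfrac12\{z,c,z\},\qquad z\in V^*.\tag{3}$$

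Let $\mathcal Y(V)\subset\mathcal J(V)$ consist of those $t$ of the form $r+r_{21}$, where $r\in\mathrm{End}(V\otimes V)$ solves the CYBE.

**Theorem 3.2** *The scaling limits of order one of $q$-spacetimes on $V$ are exactly the actions (3) with $t\in\mathcal Y(V)$. The scaling limits of arbitrary order are exactly the actions (3) with $t$ in the Zariski closure $\overline{\mathcal Y(V)}$.*

**Proof** We use two published results. There is a series $J=1+O(h)$, whose coefficients are universal polynomials in $r$, such that

$$\mathbf R=J_{21}^{-1}e^{h\theta/2}J,\qquad\theta=r+r_{21},$$

is an $R$-matrix whenever $r\in\mathrm{End}(V\otimes V)[[h]]$ solves the CYBE ([9, (3.10)], and [10] for the universal form). Moreover, every $R$-matrix arises from such an $r$ [11, Cor. 3.1].

For this $\mathbf R$ we have $\Psi=J^{-1}Pe^{h\theta/2}J$, and $\theta$ commutes with $P$. The operator $1+Pe^{h\theta/2}$ is invertible on $S^2V[[h]]$ and equals $1-e^{h\theta/2}$ on $\Lambda^2V[[h]]$. By Lemma 3.1, a $q$-spacetime exists exactly when $\theta=\theta P$. Also $\Psi^2=J^{-1}e^{h\theta}J$. So the limit of order $m$ exists exactly when $\theta=h^{m-1}t(h)$ with $t(h)$ regular at $h=0$, and then $t=t(0)$.

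The CYBE is homogeneous. Putting $\rho=h^{1-m}r$, we see that $t$ gives a scaling limit if and only if the following holds.

$(*)$ *There is a solution $\rho$ of the CYBE over $\mathbb C((h))$ such that $t(h)=\rho+\rho_{21}$ is regular, $t(h)=t(h)P$ and $t(0)=t$.*

Adding the CYBE to its images under the transpositions $(12)$ and $(23)$ gives

$$[t(h)_{12},\rho_{13}+\rho_{23}]=0,\qquad[\rho_{12}+\rho_{13},t(h)_{23}]=0,\tag{4}$$

so $t(h)$ obeys (1) automatically.

Order one corresponds to regular $\rho$, and setting $h=0$ gives the first assertion. For the second, $\mathcal Y(V)$ is the image of an affine variety under a morphism. By curve selection, the closure of such an image consists of the limits at $h=0$ of images of $\mathbb C((h))$-points. This is condition $(*)$. ∎

Omitting $t=tP$ throughout, the same proof characterises the tensors which occur in Proposition 2.1.

## 4 Conformal algebras which occur

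Let $\mathfrak d=\mathfrak d_{-1}\oplus\mathfrak d_0\oplus\mathfrak d_1$ be a graded Lie algebra with a nondegenerate invariant symmetric form of degree zero. Put $V=\mathfrak d_1$ and $V^*=\mathfrak d_{-1}$, and let $t$ be the action of the Casimir tensor of $\mathfrak d_0$. Invariance gives $D(c,p)=\mathrm{ad}[c,p]$. Since $[[c,p],x]$ is symmetric in $c$ and $x$, we have $t\in\mathcal J(V)$. The field (3) is $z\mapsto\frac12[z,[z,c]]$.

**Proposition 4.1** *Let $\mathfrak k=\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1$ be a finite-dimensional graded Lie algebra. If $\mathfrak k$ is semisimple, its special conformal transformations are a scaling limit of order one. In general, they are obtained from such a limit, on a spacetime of dimension $\dim\mathfrak k_{-1}+\dim\mathfrak k_1$, by restricting the fields with $c\in\mathfrak k_1$ to a linear subspace which they preserve.*

**Proof** In the semisimple case take $\mathfrak d=\mathfrak k$ with the Killing form. Then $\mathfrak k_0$ is reductive. Let $r$ be the sum of the standard $r$-matrices [14] of its simple factors, suitably scaled, and half the Casimir tensor of its centre.

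In general take $\mathfrak d=\mathfrak k\ltimes\mathfrak k^*$, with $\mathfrak d_j=\mathfrak k_j\oplus(\mathfrak k_{-j})^*$. The algebra $\mathfrak d_0$ is the sum of the isotropic subalgebras $\mathfrak k_0$ and $\mathfrak k_0^*$. So the canonical element $r\in\mathfrak k_0\otimes\mathfrak k_0^*$ solves the CYBE, and $r+r_{21}$ is the Casimir tensor [14]. For $c\in\mathfrak k_1$, the field $\frac12[z,[z,c]]$ is tangent to $\mathfrak k_{-1}$.

In both cases $t\in\mathcal Y(V)$, and Theorem 3.2 applies. ∎

**Example 4.2** For $so(n+2)$ with metric $\eta$ and a suitable normalisation,

$$t(x_i\otimes x_j)=x_i\otimes x_j+x_j\otimes x_i-\eta_{ij}\eta^{ab}x_a\otimes x_b.$$

This gives $\delta_{x_j}(x_i)=\frac12\eta_{ij}\,\mathbf x\cdot\mathbf x-x_ix_j$, the action recovered in [1].

## 5 A conformal algebra which does not occur

Let $\mathbb F$ be an algebraically closed field of characteristic zero. A *trace* is a linear functional vanishing on commutators. Let $A$ be a finite-dimensional unital algebra with a trace $\tau$ such that the form $\tau(ab)$ is nondegenerate, and let $a_i,a^i$ be dual bases. Using left and right multiplication, put

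$$\lambda=\sum L_{a_i}\otimes L_{a^i},\qquad\mu=\sum R_{a_i}\otimes R_{a^i}=P_A\lambda=\lambda P_A.$$

On $V=A\otimes\mathbb F^3$ define

$$t_A=\lambda\otimes1+\mu\otimes P_3,$$

where $P_A$ and $P_3$ are the flips for $A$ and $\mathbb F^3$. The two terms are the Casimir tensors of the commuting actions of $A$ and $M_3(A)$ on row vectors, and $P$ interchanges them. Hence $t_A\in\mathcal J(V)$. Its special conformal transformations are the projective fields $z\mapsto-zcz$, with $z$ a column and $c$ a row over $A$.

Let $T=\bigoplus T_j$ be the free algebra on $N=4K^2$ letters $u_1,\dots,u_N$, where $K$ is sufficiently large, and put $U=T_1$. We call a trace $\tau$ on $T$ *generic* if it vanishes on $T_{>27}$ and its values on the cyclic words of length at most $27$ are algebraically independent over $\mathbb Q$. From now on $\tau$ is generic and

$$A=T/I,\qquad I=\{a:\tau(aT)=0\}.$$

This is a local algebra whose radical $\mathfrak m$ satisfies $\mathfrak m^{28}=0$.

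**Theorem 5.1** *For $\mathbb F=\mathbb C$, the metric Jordan pair $t_A$ does not lie in $\overline{\mathcal Y(V)}$. Its special conformal transformations are therefore not a scaling limit of any order.*

We first show that $t_A$ has no $r$-matrix, because one would impose too many linear relations on $\tau$. We then show that all deformations of $t_A$ are of the same kind.

Let $\mathfrak a$ be the Lie algebra of derivations $\delta$ of $A$ with $\tau\circ\delta=0$. In this section $\mathrm{ad}$ denotes the ordinary commutator action.

**Lemma 5.2** *If $t_A=r+r_{21}$ for a solution of the CYBE, then there is a solution in $\mathfrak a\otimes\mathfrak a$ with symmetric part $\bar t=\sum\mathrm{ad}\,a_i\otimes\mathrm{ad}\,a^i$.*

**Proof** By (4), the legs of $r$ lie in the Lie algebra $\mathfrak s=\{X:[X_1+X_2,t_A]=0\}$. This is a $GL_3$-submodule of $\mathrm{End}(A)\otimes M_3$. It is therefore generated as a module by elements $Y\otimes1$ and $Y\otimes E_{12}$.

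For $X=Y\otimes E_{12}$, take the matrix element of the defining equation from $e_2\otimes e_3$ to $e_1\otimes e_3$. It gives

$$[Y\otimes1,\lambda]=0,\tag{5}$$

so $X$ commutes with every $L_a$. For $X=Y\otimes1$, the equation gives $[Y_1+Y_2,\lambda]=0$. Hence $[Y,L_a]=L_{\delta a}$ for a derivation $\delta$ preserving the form, so $\delta\in\mathfrak a$.

We obtain a Lie algebra map $\mathfrak s\to\mathfrak a$. It sends $L_a$ to $\mathrm{ad}\,a$ and kills the right action of $M_3(A)$. Apply it to $r$. ∎

**Lemma 5.3** *Suppose $\tau$ vanishes on $k$ elements of $T$ which are linearly independent modulo $[T,T]+T_{>27}$. Then their coefficients generate a field of transcendence degree at least $k$ over $\mathbb Q$.*

**Proof** Over this field, the $k$ equations express $k$ of the algebraically independent values of $\tau$ in terms of the others. ∎

Derivations preserve the radical in characteristic zero. So $\mathfrak a=\mathfrak a_0$, where $\mathfrak a_j=\{\delta\in\mathfrak a:\delta\mathfrak m\subset\mathfrak m^{j+1}\}$. We have $[\mathfrak a_i,\mathfrak a_j]\subset\mathfrak a_{i+j}$ and $\mathrm{ad}\,T_{\ge j}\subset\mathfrak a_j$.

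**Lemma 5.4** $\mathfrak a=\mathrm{ad}(T_1+\dots+T_5)+\mathfrak a_6$.

**Proof** Lift an element of $\mathfrak a$ to a derivation of $T$ mapping $U$ into $T_{\ge1}$. Suppose its lowest homogeneous part $\delta$ has degree $e\le5$. It suffices to show that $\delta$ is inner, since we can then subtract it and continue. We have $\tau(\delta T_{27-e})=0$, and $\delta$ has at most $N^7$ coefficients. By Lemma 5.3, the map

$$\delta:T_{27-e}\to T_{27}/[T,T]_{27}$$

has rank at most $N^7$.

This rank is unchanged by adding inner derivations, and the bound defines a closed $GL(U)$-stable cone. Suppose the cone contains a non-inner derivation. Borel's fixed point theorem, applied in a stable complement to the inner derivations, then gives one which is a highest weight vector of $U^*\otimes U^{\otimes(e+1)}$. Call it $\delta$.

Its weight has at most six positive entries and at most one negative entry. So $\delta$ is fixed by the general linear group on the *middle* letters $u_7,\dots,u_{N-1}$. Call the other seven letters *end* letters. Then $\delta$ maps end letters to combinations of words in end letters, and

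$$\delta(z)=\sum\gamma_{ab}\,azb$$

for every middle letter $z$, where $a,b$ are words in end letters and $\gamma_{ab}$ does not depend on $z$. If $e>0$, we add an inner derivation to remove the terms with $a$ empty.

Put $L=27-e$, and let $z_1,\dots,z_L$ be distinct middle letters. If some $\gamma_{ab}\ne0$, then the cyclic word $az_1bz_2\cdots z_L$ occurs in $\delta(z_1\cdots z_L)$ with coefficient $\gamma_{ab}$, or $L\gamma_{ab}$ if $e=0$. Otherwise $\delta(y)\ne0$ for some end letter $y$, and $\delta(yz_2\cdots z_L)=\delta(y)z_2\cdots z_L$ is nonzero modulo commutators. In either case different sets of middle letters give independent elements. The rank is thus at least $\binom{N-7}{21}>N^7$, a contradiction. ∎

**Proposition 5.5** *Over $\mathbb F$, no solution of the CYBE has $r+r_{21}=t_A$.*

**Proof** By Lemma 5.2, we may suppose instead that $r\in\mathfrak a\otimes\mathfrak a$ is a solution with symmetric part $\bar t$. As in [15], define for $\xi,\eta\in\mathfrak a^*$

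$$\xi^+=(\xi\otimes\mathrm{id})r,\qquad\xi^-=-(\mathrm{id}\otimes\xi)r,\qquad[\xi,\eta](X)=\xi([\eta^-,X])-\eta([\xi^+,X]).$$

Then

$$[\xi,\eta]^\pm=[\xi^\pm,\eta^\pm],\qquad\xi(\eta^+)+\eta(\xi^-)=0.\tag{6}$$

The first identity with sign $+$ is the CYBE. The sign $-$ follows from $\xi^+-\xi^-=(\xi\otimes\mathrm{id})\bar t$ and the invariance of $\bar t$. The second identity holds by definition.

*Step 1: transfer to the free algebra.* For $j\le24$, say that $a^\pm\in T_{\ge j}$ *represent $\xi$ in degree $j$* if

1. $\xi^\pm\equiv\mathrm{ad}\,a^\pm$ mod $\mathfrak a_{j+4}$;
2. $\xi(\mathfrak a_{28-j})=0$;
3. $\xi(\mathrm{ad}\,g)=\tau(g(a^+-a^-))$ for $g\in T_{\ge24-j}$.

Let $a^\pm$ represent $\xi$ in degree $i$, and let $b^\pm$ represent $\eta$ in degree $j$. If $i+j\le24$, then $[a^\pm,b^\pm]$ represent $[\xi,\eta]$ in degree $i+j$. Indeed, conditions 1 and 2 follow from (6) and the filtration. For $g\in T_{\ge24-i-j}$, the error terms from condition 1 are killed by condition 2, so

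$$[\xi,\eta](\mathrm{ad}\,g)=\tau\big([b^-,g](a^+-a^-)\big)-\tau\big([a^+,g](b^+-b^-)\big)=\tau\big(g([a^+,b^+]-[a^-,b^-])\big).$$

If $i+j\ge24$, the second identity of (6) gives in the same way

$$0=\tau(b^+(a^+-a^-))+\tau(a^-(b^+-b^-))=\tau(a^+b^+-a^-b^-).\tag{7}$$

*Step 2: elements of degree two.* The formula $\xi_{[x,y]}(\delta)=\tau(\delta(x)y)$ is skew in $x,y\in U$. So it defines $\xi_w\in\mathfrak a^*$ linearly for $w\in[U,U]$. We have $\xi_w(\mathfrak a_{26})=0$ and $\xi_w(\mathrm{ad}\,g)=\tau(gw)$. Hence $\xi_w^+-\xi_w^-=\mathrm{ad}\,w$.

By Lemma 5.4, choose $a(w)\in T_1+\dots+T_5$, linear in $w$, with $\xi_w^+\equiv\mathrm{ad}\,a(w)$ mod $\mathfrak a_6$. If $a(w)$ has no linear term, then $a(w)$ and $a(w)-w$ represent $\xi_w$ in degree two.

Divide the letters into $K$ blocks of size $4K$, spanning $U_1,\dots,U_K$. We choose successively $w_i\in[U_i,U_i]$ and a word $x_iy_i$ occurring in $w_i$ with coefficient $1$. We require that $a(w_i)$ has no linear term and contains none of the words $x_jy_j$ with $j<i$. This is possible because $\binom{4K}2>N+K$.

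Put $a_i^+=a(w_i)$ and $a_i^-=a_i^+-w_i$. Let $\beta_{ij}^\pm$ be the coefficient of $x_jy_j$ in $a_i^\pm$. Then

$$\beta_{ij}^\pm=0\quad(j<i),\qquad\beta_{ii}^+-\beta_{ii}^-=1.\tag{8}$$

For $S=\{i_1<\dots<i_l\}$ with $l=12$ or $13$, put $G_S=G_S^+-G_S^-$, where

$$G_S^\pm=[a_{i_1}^\pm,[a_{i_2}^\pm,\dots,[a_{i_{l-2}}^\pm,a_{i_{l-1}}^\pm]\dots]]\;a_{i_l}^\pm.$$

By Step 1 and (7), $\tau(G_S)=0$.

*Step 3: independence.* For $S'=\{j_1<\dots<j_l\}$, we compute the coefficient in $G_S$ of the cyclic word $x_{j_1}y_{j_1}\cdots x_{j_l}y_{j_l}$. Only the quadratic parts of the $a_i^\pm$ contribute.

A rotation starting with some $y_j$ splits into pairs of letters from different blocks. Such pairs have the same coefficients in $a_i^+$ and $a_i^-$, so these contributions cancel. The other rotations contribute signed products $\prod_{i\in S}\beta_{i,\pi(i)}^\pm$ for bijections $\pi:S\to S'$.

By (8), these products vanish unless $\pi(i)\ge i$ for all $i$. So the matrix of coefficients is triangular when sets are ordered by the sums of their elements. For $S'=S$ only the increasing monomial contributes, and the diagonal entry is

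$$\prod_{i\in S}\beta_{ii}^+-\prod_{i\in S}\beta_{ii}^-.$$

Call $S$ *unbalanced* if this entry is nonzero. The $G_S$ with $S$ unbalanced of a given size are then independent modulo $[T,T]+T_{>27}$.

*Step 4: counting.* Any $24$ indices contain an unbalanced set. Indeed, by (8), some twelve of them have $\beta_{ii}^+\ne0$, or some twelve have $\beta_{ii}^-\ne0$. If these twelve are not unbalanced, their two products are equal and nonzero. Adding any further index then gives an unbalanced set.

There are therefore at least $\binom K{24}/K^{12}$ unbalanced sets, and at least half of them have the same size. This number grows like $K^{12}$. But the coefficients of all the $G_S$ lie in the field generated by the coefficients of the $a_i^\pm$, of which there are $O(KN^5)=O(K^{11})$. This contradicts Lemma 5.3. ∎

We now take $\mathbb F=\mathbb C$. A *deformation* of $(A,\tau)$ is a unital algebra with a trace, free as a $\mathbb C[[h]]$-module of finite rank, which reduces to $(A,\tau)$.

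**Lemma 5.6** *Let $t'$ be a $\mathbb C[[h]]$-point of $\mathcal J(V)$ reducing to $t_A$. Then $t'$ is isomorphic to $t_{A'}$ for a deformation $(A',\tau')$ of $(A,\tau)$.*

**Proof** The Lie algebra $\mathfrak s'=\{X:[X_1+X_2,t']=0\}$ is a direct summand of $\mathrm{End}(V)[[h]]$. By (1) it contains the legs of $t'$, so its reduction contains $1\otimes sl_3$. By Whitehead's lemmas, this subalgebra lifts to $\mathfrak s'$, and the lift is conjugate to the constant one by an operator $\equiv1$ mod $h$.

We may thus assume that $t'$ commutes with $sl_3$. Then $t'=\lambda'\otimes1+\mu'\otimes P_3$, and $t'=Pt'=t'P$ gives $\mu'=P_A\lambda'=\lambda'P_A$.

Let $A'\subset\mathrm{End}(A)[[h]]$ be the commutant of the legs of $\mu'$. It is a subalgebra and a direct summand. If $Y$ is a leg of $\mu'$, then $Y\otimes E_{12}$ is a leg of $t'$. So the computation (5) shows that $\lambda'\in A'\otimes A'$. The reduction of $A'$ therefore contains all left multiplications. It also commutes with all right multiplications, so it is exactly $A$. Evaluation at $1$ identifies $A[[h]]$ with the regular $A'$-module.

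Since $a\otimes1$ commutes with $P_A\lambda'$ for $a\in A'$, we have $\lambda'(a\otimes1)=(1\otimes a)\lambda'$. The symmetric form inverse to $\lambda'$ thus obeys $(xa,y)=(x,ay)$. So it is $\tau'(xy)$ for a trace $\tau'$, and $t'=t_{A'}$. ∎

**Proof of Theorem 5.1** Suppose $(*)$ holds for $t_A$. By Lemma 5.6, $t(h)\cong t_{A'}$. Let $\mathbb F$ be an algebraic closure of $\mathbb C((h))$. By Proposition A.3 below, $A'\otimes\mathbb F$ is again the algebra of a generic trace. The existence of $\rho$ then contradicts Proposition 5.5. ∎

Our example is very large, and we do not know the least dimension in which $\overline{\mathcal Y(V)}\ne\mathcal J(V)$. We have also worked only with complexified spacetime. It would be interesting to know which real forms admit the quasi-$*$ structures of [1].

## Appendix A. Deformations of the generic algebra

Here we show that $A$ deforms only within its own family. The strategy of proving that the only deformations of negative degree are translations comes from the study of commutative local algebras [16, 17]. We verify this for one sparse trace and then use semicontinuity.

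Put $n=14$, so that $27=2n-1$. A *window* of a cyclic word is a run of $n$ consecutive letters. Number the words of length $n-1$ by $\mathbb Z/N^{n-1}$, so that the first letter corresponds to the residue mod $N$. A *group* is a set $\Gamma$ of the form $\{a\}$, $\{a,a+1\}$ or $\{a,a+2\}$.

An *extension* of $\Gamma$ consists of a word $f$ of length $n-1$ and a letter $z_a$ for each $a\in\Gamma$. All these letters must be distinct, and we call them *new*. The cyclic words of the extension are $az_af$ for $a\in\Gamma$.

**Lemma A.1** *For large $N$ there is a set $\mathcal C$ of cyclic words of length $2n-1$ with the following properties.*

*(i) No word occurs twice as a window in $\mathcal C$.*

*(ii) Let $\Gamma$ be a group, and let $\Sigma$ be a set of at most $8n$ letters containing those of $\Gamma$. Then $\mathcal C$ contains the cyclic words of an extension of $\Gamma$ whose new letters lie outside $\Sigma$. No other member of $\mathcal C$ has a window which contains a new letter and consists of new letters and letters of $\Sigma$.*

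**Proof** Divide the alphabet into $M=30n^2$ nearly equal parts. For each group and each part, choose independently a uniformly random extension with new letters in that part.

Fix $(\Gamma,\Sigma)$ and condition on the extensions of $\Gamma$. At least $M-8n$ of them use parts disjoint from $\Sigma$. Call these *candidates*. Another extension *spoils* a candidate if it has a window of the kind forbidden in (ii). The other extensions of $\Gamma$ cannot do so.

There are $O(1)$ forbidden words in all. Fix one, and fix a window position in $az_af$ covering $i$ letters of $a$. Only $O(N^{n-1-i})$ groups can match it, each with probability $O(N^{i-n})$. So the probabilities that the remaining extensions spoil some candidate have sum $O(1/N)$, and these events are independent.

An extension involves at most $3n$ letters, so it spoils at most $3n$ candidates. Hence all candidates are spoiled with probability $O(N^{-(M-8n)/3n})=o(N^{-8n})$. There are $O(N^{8n})$ pairs $(\Gamma,\Sigma)$, so for some outcome every pair has an unspoiled candidate. Let $\mathcal C$ consist of the cyclic words of these candidates. This gives (ii).

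Every window of $az_af$ contains a new letter. It therefore occurs in no other extension, and only once in $az_af$. It also contains either $z_a$, or the last letter of $f$ followed by the first letter of $a$. Either of these identifies $a$ within $\Gamma$. This gives (i). ∎

For a trace $\omega$ supported in degree $2n-1$, put $I_\omega=\{a:\omega(aT)=0\}$ and $Q=T/(I_\omega^2+[T,T])$.

**Lemma A.2** *If the values of $\omega$ on cyclic words of length $2n-1$ are algebraically independent, then $I_\omega\subset T_{\ge n}$, $\dim Q_{2n}\le N$, and $Q_d=0$ for $d>2n$.*

**Proof** The condition $I_\omega\subset T_{\ge n}$ is open. By duality it fixes the dimension of $I_\omega$ in every degree, so on this open set $\dim Q_d$ is upper semicontinuous. Also $Q_d=0$ for $d\ge4n$. The assertions are thus open conditions defined over $\mathbb Q$, and it suffices to verify them for the indicator function $\omega$ of $\mathcal C$.

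Call a word $b$ of length $n$ *live* if it is a window in $\mathcal C$, and *dead* otherwise. A live word has a unique *completion* $\bar b$, with $b\bar b\in\mathcal C$. Dead words lie in $I_\omega$, as do differences of live words with the same completion.

By (ii) with $\Gamma=\{a\}$, every $a$ of length $n-1$ is the completion of a *fresh* word $\sigma=z_af$. Here we take $\Sigma$ to contain all letters of the words under discussion, which will never number more than $8n$. In particular $I_\omega\cap T_{n-1}=0$, so $I_\omega\subset T_{\ge n}$.

Let $2n\le d<4n$, and let $w=w(b,b')$ be a cyclic word of length $d$ with disjoint windows $b,b'$. Put $\tilde b=0$ if $b$ is dead. Otherwise let $\tilde b$ be a fresh word with the same completion. Then choose $\tilde b'$ similarly. In $Q$ we have

$$w(b,b')=w(\tilde b,b')+w(b,\tilde b')-w(\tilde b,\tilde b').\tag{9}$$

In particular $w=0$ if both windows are dead. If one is dead and the other live, we may replace the live one by a fresh word.

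*Step 1.* Any two positions of $w$ lie in disjoint windows. So if $w$ has a repeated letter, (9) expresses it through words with fewer pairs of equal letters. By induction, and one more use of (9), $Q_d$ is spanned by words $v\sigma$ with distinct letters and $\sigma$ fresh.

*Step 2.* For such a word put $a=\bar\sigma$. Let $i$ and $j$ be the lengths of the longest common prefix and suffix of $v$ and $a$. Since $v$ has distinct letters and is longer than $a$, we have $i+j\le n-1$.

For $1\le i',j'\le n-1$, let $F_{i'}$ be the window ending with the first $i'$ letters of $v$. Let $E_{j'}$ be the window starting with the last $j'$ letters of $v$. By (ii), $F_{i'}$ is live exactly when $i'\le i$, and $E_{j'}$ is live exactly when $j'\le j$. They are disjoint when $n\le i'+j'\le|v|$. Hence

$$v\sigma=0\quad\text{if }i,j\le n-2\text{ and }i+j+2\le|v|.\tag{10}$$

Suppose $d>2n$. Then (10) applies unless $(i,j)$ is $(n-1,0)$ or $(0,n-1)$. In the first case $E_2$ is dead, so we may replace $F_{n-2}$ by a fresh word. Its completion is $a_{n-1}\sigma_1\cdots\sigma_{n-2}$. Relative to this new fresh window we have $(i,j)=(1,n-2)$, and (10) applies. The second case is symmetric. Thus $Q_d=0$.

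Suppose $d=2n$. By (10), $v\sigma=0$ unless $i+j=n-1$, which means that $v$ is $a$ with one letter $y$ inserted. If $i>0$, the window $E_{j+1}$ starting at $y$ is dead, and we replace the complementary window by a fresh word. Thus $Q_{2n}$ is spanned by words $ya\sigma$ with $y\ne a_1$, $\sigma$ fresh and $\bar\sigma=a$.

*Step 3.* Fix $y$ and $a$ with $y\ne a_1$. We claim that the class of $ya\sigma$ is the same for all $\sigma=z_af$ supplied by (ii), for any $\Gamma\ni a$ and $\Sigma\ni y$. Two such words $\sigma,\sigma'$ differ by an element of $I_\omega$. So the claim is clear if $b=ya$ is dead.

If $b$ is live, then $b(\sigma-\sigma')=\tilde b(\sigma-\sigma')$ in $Q$, with $\tilde b$ fresh. By Step 2, $\sigma\tilde b=0$ unless $\sigma$ contains all the letters of $\bar b$. In that event the member $ya\bar b$ of $\mathcal C$ has the window $a\bar b_1$, where $\bar b_1$ is new. By (ii), this member belongs to the extension supplying $\sigma$. That is impossible, since its window $ya$ has no new letter. So $\sigma\tilde b=0$, and likewise $\sigma'\tilde b=0$. This proves the claim.

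*Step 4.* Let $\Gamma=\{a,a'\}$, where neither word starts with $y$, and apply (ii) with $y\in\Sigma$. Then $fy$ is dead, while $az_a$ and $a'z_{a'}$ both have completion $f$. Hence $yaz_af=ya'z_{a'}f$ in $Q$. The words not starting with $y$ are connected by steps of size one or two. So the class of $ya\sigma$ depends only on $y$, and $\dim Q_{2n}\le N$. ∎

For $\kappa\in U^*$, let $\partial^\kappa$ be the derivation of $T$ with $\partial^\kappa u=\kappa(u)$. The traces $\omega\circ\partial^\kappa$ vanish on $I_\omega^2$. For $\omega$ as in the lemma, evaluation on the words $u_i^{2n}$ shows that they form a space of dimension $N$. They therefore exhaust $Q_{2n}^*$.

**Proposition A.3** *Let $(A',\tau')$ be a deformation of $(A,\tau)$. The letters can be lifted to generators of $A'$ so that the induced trace on $T$ is generic.*

**Proof** Let $\omega$ be the top-degree part of $\tau$, and put $D=2\dim T_{<n}$. The bilinear form of any trace vanishing on $T_{\ge2n}$ has rank at most $D$, because $T_{\ge n}$ is isotropic. By Lemma A.2, $I_\omega$ has codimension $D$. The lowest-degree terms of elements of $I$ lie in $I_\omega$, and they span a space of codimension $\dim A\le D$. Hence $\dim A=D$, and every homogeneous element of $I_\omega$ is such a lowest term.

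Lift the letters to $A'$, which they generate by Nakayama's lemma. View $\tau'$ as a $\mathbb C[[h]]$-valued trace on $T$. Suppose that

$$\tau'=\tau''+h^k\phi,$$

where $\tau''$ is supported in degrees below $2n$ and $\phi$ in degrees at least $2n$. This holds for $k=1$.

The forms of $\tau'$ and $\tau''$ both have rank $D$, and so do their reductions mod $h$. Any $x,y\in I$ therefore lift to elements $x'$ and $y''$ of the respective radicals. Then

$$h^k\phi(x'y'')=\tau'(x'y'')-\tau''(x'y'')=0.$$

So the reduction $\bar\phi$ of $\phi$ vanishes on $I^2$, which contains $T_{\ge4n}$. Its top-degree part then vanishes on $I_\omega^2$. By Lemma A.2 and the remark after it, $\bar\phi=\omega\circ\partial^\kappa$ for some $\kappa$.

Replacing each lift $u$ by $u-h^k\kappa(u)$ raises $k$ by one. These corrections converge $h$-adically, and in the limit $\tau'$ vanishes on $T_{\ge2n}$. Its values on the shorter cyclic words are algebraically independent over $\mathbb Q$, because their constant terms are. ∎

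## References

[1] S. Majid, Braided geometry of the conformal algebra, *J. Math. Phys.* 37 (1996).

[2] S. Majid, Double-bosonization of braided groups and the construction of $U_q(\mathfrak g)$, *Math. Proc. Cambridge Philos. Soc.* 125 (1999).

[3] S. Majid, Braided-Lie bialgebras, arXiv:q-alg/9703004.

[4] M. Rosso, Quantum groups and quantum shuffles, *Invent. Math.* 133 (1998).

[5] S. Sinel'shchikov and L. Vaksman, On $q$-analogues of bounded symmetric domains and Dolbeault complexes, arXiv:q-alg/9703005.

[6] S. Zwicknagl, $R$-matrix Poisson algebras and their deformations, arXiv:0706.0351.

[7] H. Hu and N. Hu, Double-bosonization and Majid's conjecture (V), arXiv:2601.18243.

[8] P. Ševera and F. Valach, Lie groups in quasi-Poisson geometry and braided Hopf algebras, arXiv:1604.07164.

[9] P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, I, *Selecta Math.* 2 (1996); arXiv:q-alg/9506005.

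[10] B. Enriquez, A cohomological construction of quantization functors of Lie bialgebras, *Adv. Math.* 197 (2005); arXiv:math/0212325.

[11] B. Enriquez and P. Etingof, On the invertibility of quantization functors, *J. Algebra* 289 (2005); arXiv:math/0306212.

[12] J. R. Faulkner, On the geometry of inner ideals, *J. Algebra* 26 (1973).

[13] O. Loos, *Jordan Pairs*, Lecture Notes in Math. 460, Springer, 1975.

[14] V. G. Drinfeld, Quantum groups, *Proc. ICM Berkeley 1986*.

[15] M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, *Funct. Anal. Appl.* 17 (1983).

[16] A. Iarrobino and J. Emsalem, Some zero-dimensional generic singularities; finite algebras having small tangent space, *Compositio Math.* 36 (1978).

[17] J. Jelisiejew, Elementary components of Hilbert schemes of points, *J. London Math. Soc.* 100 (2019).
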